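# Bayesian Finite Mixture Models with Many Clusters: Consistency and the Price of Informed Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian finite mixtures are often fitted in order to count clusters, and much effort has gone into priors that express beliefs about that count. Existing consistency theory requires the true number $k$ of clusters to be fixed, or at most of order $\log n/\log\log n$. We determine the posterior number of clusters in overlapping Gaussian location mixtures for $k$ as large as $n/(\log n)^C$. For fixed separation and comparable weights, the number of spurious clusters is, up to logarithmic factors,
$$k\,\frac{p(k+1)}{p(k)}\cdot\frac kV\cdot\Big(\frac kn\Big)^{\min(\alpha/2,\;d/4)}.$$
Here $p$ is the prior on the number of components, $V$ the volume covered by the prior on locations, $\alpha$ the Dirichlet parameter and $d$ the dimension. A Poisson(1) prior therefore counts exactly over the whole range, under a sample size condition that no method can improve except in the value of an exponent. Geometric, uniform and correctly centred Poisson priors undergo a phase transition, at $k=n^{1/5}$ in the standard univariate setting. Beyond it, a correctly informed prior is inconsistent, and the posterior can be further from the truth than the prior was.

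*Keywords:* Bayesian clustering, Mixture of finite mixtures, Number of clusters, Posterior consistency, Prior elicitation

## 1 Introduction

Finite mixture models (FMMs) are a standard tool for model-based clustering. We consider the Gaussian location mixture
$$f(y)=\sum_{l=1}^K w_l\,\phi(y-\theta_l),\qquad y\in\mathbb R^d,\tag{1}$$
where $\phi$ is the standard normal density. The quantity of practical interest is often the number $K^+$ of components occupied by the sample, rather than $K$.

There are two main Bayesian treatments of $K$. One gives it a prior, which yields a mixture of finite mixtures (MFM; Richardson and Green, 1997; Miller and Harrison, 2018). The other fixes a large $K$ and lets the prior on the weights empty the surplus components (Rousseau and Mengersen, 2011). In both, the posterior of $K^+$ is sensitive to the prior (Frühwirth-Schnatter et al., 2021; Grün et al., 2022). Page, Ventrucci and Franco-Villoria (2023) respond by building priors that a user can centre on a chosen number of clusters. This raises two questions. When do the data overrule such a prior, and does accurate prior information help?

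For a fixed true mixture, the MFM posterior is consistent for the number of components (Nobile, 1994; Chambaz and Rousseau, 2008; Guha et al., 2021; Miller, 2023). Ohn and Lin (2023) let the true number $k$ grow. They take means in a fixed interval, a known bound $\bar k\lesssim\log n/\log\log n$ on $k$, and a prior that charges a factor $\exp(-A\bar k\log n)$ for each additional component. We know of no consistency theorem for a posterior beyond that range.

Outside the Bayesian literature, Qiao et al. (2022) identify the separation at which the means can be learned from polynomially many observations. Gassiat and Naulet (2026) obtain minimax rates for estimating $k$ when the separation is below $k^{-1/2}$. That regime, like the one of Ohn and Lin, allows closer means than ours when $k$ is small.

Our contribution is a formula, with matching upper and lower bounds, for the number of spurious clusters under ordinary MFM priors. It holds from $k=1$ to $k=n/(\log n)^C$. The components may overlap heavily, so individual observations cannot be classified.

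The closest idea in earlier work is due to Nobile (2004, 2007). He showed that *empty* components inflate the posterior of $K$ through a combinatorial factor. He proposed either reporting $K^+$ or offsetting the factor with a Poisson(1) prior. We find that the first remedy is not enough, because surplus *occupied* components cause a similar inflation. The second remedy removes both effects.

Dirichlet process mixtures overestimate the number of clusters already for fixed $k$ (Miller and Harrison, 2014; Ascolani, 2026), and misspecified finite mixtures do so too (Cai et al., 2021). The failure found here is different: it occurs in a correctly specified finite mixture.

Section 2 specifies the model and Section 3 states the results. Section 4 applies them to prior elicitation, and Section 5 discusses their scope. All proofs are in the supplementary material that follows.

## 2 Background on Mixtures of Finite Mixtures

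With component labels $z_i$, the MFM is
$$\begin{aligned}y_i\mid z_i,\theta&\sim N(\theta_{z_i},I_d),&\Pr(z_i=l\mid w)&=w_l,\\ w\mid K&\sim\text{Dirichlet}(\alpha,\dots,\alpha),&\theta_l&\overset{iid}\sim h,\qquad K\sim p.\end{aligned}\tag{2}$$
The number of clusters $K^+$ is the number of distinct labels among $z_1,\dots,z_n$. We write $G$ for the mixing distribution, which has mass $w_l$ at $\theta_l$, and $\Pi$ for the posterior.

The asymmetric Dirichlet prior of Page et al. (2023) gives parameter $\alpha_1$ to $U$ components and $\alpha_2$ to the others. As $\alpha_2\to0$ it becomes a symmetric mixture with $U$ components. Model (2) is that limit, with $\alpha=\alpha_1$ fixed and with uncertainty about $U$ expressed through $p$.

The data are an independent sample from $\sum_{j=1}^k w_j^0\,\phi(\cdot-t_j)$, and we call the $t_j$ *centres*. The dimension $d$, the parameter $\alpha>0$ and a constant $\beta\ge1$ are fixed. The truth, $p$ and $h$ may all depend on $n$. We write $m=n/k$ for the average cluster size.

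## 3 The Posterior Number of Clusters

One number $L=L_n\ge(\log n)^2$ measures how far a problem is from having separated centres, equal weights and a regular prior.

**Definition 1.** Put $\delta=(\log L)^{-1/2}$, $r_j=(j+1)\,p(j+1)/p(j)$ and $r=r_k$. The problem is *$L$-regular* if the following hold.

- **(R1)** The centres are at least $\delta$ apart, and $1/L\le kw^0_j\le L$ for all $j$.
- **(R2)** For some $V\in[k,n^\beta]$, $h\le L/V$ everywhere. Within distance $\delta$ of each centre, $h\ge1/(LV)$ and $|\nabla\log h|\le L$.
- **(R3)** $p(k)\ge e^{-Lk}$, $\;n^{-\beta}\le r\le Lk$, and for $1\le j\le n$,
$$L^{-1}\min(1,j/k)\le r_j/r\le L\max(1,j/k).$$

With $L=(\log n)^2$, condition (R1) allows any fixed separation, however small. Condition (R2) holds for $h=N(0,\sigma_0^2I_d)$ with $V=\sigma_0^d\in[k,n^\beta]$ whenever $|t_j|\le\sigma_0$ for all $j$. Define
$$\lambda=\min\Big(\frac\alpha2,\frac d4\Big),\qquad \mu=r\,\frac kV\,m^{-\lambda}.\tag{3}$$

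To see where $\mu$ comes from, consider a surplus component of expected size $s\le m$ at distance $u\le 1$ from a centre. Once its neighbour's weight and mean are adjusted, it mainly changes a local variance. The data cannot detect this when $su^2\le\sqrt m$. The prior proposes such components with intensity about $rm^{-\alpha}s^{\alpha-1}h(\theta)\,ds\,d\theta$, and the integral over the undetectable region is about $\mu$.

The two branches of $\lambda$ are the emptying and merging regimes of Rousseau and Mengersen (2011); see also Watanabe (2009). The difficulty is to justify the calculation for large $k$. The usual prior mass and testing arguments lose a factor exponential in $k$, whereas excluding one surplus component leaves no room for such a loss.

**Theorem 1.** There is a constant $C=C(d,\alpha,\beta)$ with the following property. Along every sequence of $L$-regular problems with $n/k\ge L^C$, the posterior probability that (a), (b) and (c) all hold tends to one in probability.

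(a) $\max(0,\;L^{-C}\mu-1)\le K^+-k\le L^C\mu$.

(b) $K-k\le\min\{k,\;L^C(\mu+rm^{-\alpha})\}$.

(c) For every $j$, with $\mathcal B_j$ the open ball of radius $\delta/4$ around $t_j$,
$$|G(\mathcal B_j)-w_j^0|+\Big|\int_{\mathcal B_j}(\theta-t_j)\,dG\Big|\le L^C w_j^0\sqrt{k/n}.$$

Since every sequence is covered, the convergence is uniform over regular problems. Part (c) says that all $k$ weights and centres are recovered simultaneously, within a power of $L$ of the rate available with known labels. This holds even when the count is wrong.

**Remark 1.** Suppose $p'\le cp$ for some $c>0$, with equality on $\{k,\dots,2k\}$. The posterior under $p'$ is the posterior under $p$ reweighted by a factor that is at most one, and that equals one with posterior probability tending to one. So Theorem 1 also holds for $p'$. In particular, a soft or hard upper bound above $2k$ changes nothing.

### 3.1 The Sample Size Condition

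No method can count clusters unless $n/k$ exceeds a power of $L$.

**Proposition 1.** Let $k\ge\log L$ and $n/k\le L^{1/2}$. There are two mixtures satisfying (R1), with $k$ and $k+1$ components, for which the total variation distance between the laws of the sample tends to zero.

### 3.2 Special Cases

**Corollary 1.** Let $K-1$ be Poisson with a fixed mean, and assume (R1) and (R2). There is a constant $C'$ such that $\Pi(K=K^+=k)\to1$ in probability whenever $n/k\ge L^{C'}$.

Taking $L=m^{1/C'}$, this prior counts exactly for all $k\le n/(\log n)^{2C'}$ and all separations above $\sqrt{C'/\log(n/k)}$. It uses no knowledge of $k$ or of the separation. By Proposition 1, when $k\ge\log n$ only the constants can be improved.

**Corollary 2.** Consider $L$-regular problems with $L=n^{o(1)}$, $V=kn^{o(1)}$ and $k=n^{\gamma+o(1)}$, where $0\le\gamma<1$. Suppose that $p(k+1)/p(k)=n^{o(1)}$, and put
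$$\gamma^*=\min\Big(\frac{\alpha}{\alpha+2},\frac{d}{d+4}\Big).$$
If $\gamma<\gamma^*$, then $\Pi(K=K^+=k)\to1$ in probability. If $\gamma>\gamma^*$, then with posterior probability tending to one,
$$K^+-k=n^{\gamma-\lambda(1-\gamma)+o(1)}\to\infty .$$

Corollary 2 covers fixed geometric priors, power-law priors, and Poisson priors with mean of order $k$. By Remark 1, it also covers the uniform prior on $\{1,\dots,U\}$ for $2k\le U\le n$.

## 4 Applications to Prior Elicitation

### 4.1 A Correctly Centred Prior

Take $d=\alpha=1$, equal weights, centres $1,\dots,k$, and $h$ uniform on $[0,k+1]$. Then $\gamma^*=1/5$. Let $k=\lfloor\sqrt n\rfloor$ and compare two users.

The first takes $K-1\sim\text{Poisson}(1)$, which gives the truth a superexponentially small prior probability. By Corollary 1, this user recovers $k$ exactly.

The second takes $K-1\sim\text{Poisson}(k-1)$, so the prior mean is exactly right and the prior standard deviation is about $n^{1/4}$. By Corollary 2, the posterior has $n^{3/8+o(1)}$ spurious clusters. The data move this user away from the truth by far more than the prior uncertainty.

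The reason is visible in (3). The prior on $K$ enters only through its slope at the truth, and a smooth prior centred at the truth is flat there.

### 4.2 Choosing the Other Hyperparameters

Lowering $\alpha$ to encourage sparsity does not help. Below $d/2$ it lowers the threshold $\gamma^*$, and above $d/2$ the threshold stays at $d/(d+4)$.

Widening the prior on locations does help. If $V\ge k^2$, then $\mu\le Lm^{-\lambda}$. So $K^+$ is consistent under every $p$ satisfying (R3) once $m$ exceeds a power of $L$. A user who wants a prior centred on $U$ clusters can thus compensate by inflating the volume of $h$ by a factor $U$.

## 5 Discussion

Theorem 1 describes how the three parts of an MFM prior jointly determine the posterior number of clusters. Exact counting is possible almost up to $k=n$, but locating the prior near the truth does not secure it. The relative error $(K^+-k)/k$ tends to zero under all the priors considered. It is exact counting and the coverage of credible sets that can fail.

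The results assume a known covariance, a fixed dimension, and weights within a factor $L$ of uniform. They concern a random $K$, and do not cover the fixed-$K$ asymmetric prior with a hyperprior on $\alpha_1$. The constant $C$ is not optimized, so the theorem gives no numerical guidance for small samples. The powers of $L$ in (a) and the limit law at the phase transition remain open.

---

# Supplementary Material

The proof writes the posterior as a point process (S1) and shows that the density controls the mixing measure locally (S2). After preliminary bounds (S3, S4), a local replacement argument shows that the fit is good everywhere at once (S5). Surplus components are then counted from above (S6) and from below (S7).

Several tools adapt known ideas:

- The gamma augmentation is standard (James et al., 2009).
- Lemma 1 is a weighted inverse inequality, uniform in $k$, in the tradition of Chen (1995). Its use of positivity follows Morgenshtern and Candès (2016).
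- The entropy bound is of the type in Ghosal and van der Vaart (2001).
- Lemma 5 is modelled on the Peierls argument of statistical mechanics.
- Lemma 6 uses the decay of inverses of band matrices (Demko et al., 1984).
- Proposition 1 uses moment matching (Wu and Yang, 2020).

## S1 Conventions

Throughout, $n$ is large and constants depend only on $d,\alpha,\beta$. We write $X\lesssim Y$ or $X=O^*(Y)$ for $|X|\le L^CY$. All such exponents are fixed before the exponent in the hypothesis $m\ge L^C$. So a quantity that is $\lesssim m^{-c}$, with $c>0$ fixed, may be assumed to be at most $1/L$.

Put $R=\lceil L\rceil$. A quantity is *negligible* if it is $O(n^{-a})$ for every $a$. For measures of mass at most $2n^2$, Gaussian and exponential tails beyond distance $R-1$ are negligible. We drop such terms when a displayed term dominates them.

A *cube* is a half-open unit lattice cube. The ball of radius $u$ around $x$ is $\mathcal B(x,u)$, and $W^{(u)}$ is the $u$-neighbourhood of a set $W$.

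For a measure $\nu$, let $|\nu|$ be its mass and $f_\nu=\phi*\nu$. Let $\nu_0$ have mass $m_j=nw^0_j$ at $t_j$. Put $f_0=f_{\nu_0}$, $\phi_j=\phi(\cdot-t_j)$ and $D=\bigcup_j\mathcal B(t_j,\sqrt{5\log n})$.

By (R1), a ball of radius $\lesssim1$ contains $\lesssim1$ centres, and $\lesssim k$ cubes meet $D$. Moreover,
$$f_0\lesssim m,\qquad f_0\ge n^{-3}\text{ on }D,\qquad\int_{D^c}(1+|x-\theta|)\,\phi(x-\theta)\,dx\le n^{-2},\tag{S1}$$
the last for $\theta$ within distance 1 of a centre.

Augment the posterior with $S\sim\text{Gamma}(K\alpha+n,1)$, drawn given $K$, and put $\nu=SG$. This is a configuration of $K$ atoms $(s_l,\theta_l)$ with $s_l=Sw_l$. Let
$$\pi(ds,d\theta)=\frac{s^{\alpha-1}h(\theta)}{\Gamma(\alpha)}\,ds\,d\theta,$$
and let $d\nu$ denote the measure $\sum_K\pi^{\otimes K}/K!$ on configurations. Changing variables gives
$$\Pi(d\nu)\propto c_K\,e^{\ell(\nu)}d\nu,\qquad \ell(\nu)=\sum_i\log\frac{f_\nu}{f_0}(y_i)-\int(f_\nu-f_0),\tag{S2}$$
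where $c_K=p(K)K!\,\Gamma(K\alpha)/\Gamma(K\alpha+n)$. Given $\nu$, the labels are independent, with $\Pr(z_i=l)\propto s_l\phi(y_i-\theta_l)$.

The measure $d\nu$ factorizes over disjoint regions. If $\sigma$ ranges over configurations with $J$ atoms and $F\ge0$, then
$$\iint F(\nu+\sigma)\,d\nu\,d\sigma=\int\binom KJF(\nu)\,d\nu.\tag{S3}$$

For $1\le j\le n$, the ratio $\zeta_j=c_{j+1}/c_j$ is within constant factors of $r_j(j/n)^\alpha$. By (R3), in this range,
$$\zeta_j\ge n^{-\alpha-\beta-2},\qquad \zeta_j\lesssim rm^{-\alpha}\ \text{ if } j\lesssim k,\qquad\zeta_j\gtrsim rm^{-\alpha}\ \text{ if }j\ge k.\tag{S4}$$

## S2 An Inverse Inequality

For a finite positive measure $\nu$, put $\Delta=\nu-\nu_0$ and $\rho(\theta)=\min(1,\min_j|\theta-t_j|/\delta)$. Define
$$a_j=\nu(\mathcal B_j)-m_j,\qquad b_j=\int_{\mathcal B_j}(\theta-t_j)\,d\nu,\qquad M_j=|a_j|+|b_j|+\int_{\mathcal B_j}|\theta-t_j|^2d\nu,$$
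and $H_W(\nu)=\int_W(\sqrt{f_\nu}-\sqrt{f_0})^2$.

**Lemma 1.** If $\omega>0$ is bounded and $\log\omega$ is 1-Lipschitz, then
$$\|\Delta\|_\omega:=\sum_j\omega(t_j)\Big(|a_j|+\frac{|b_j|}\delta\Big)+\int\omega\rho^2d\nu\ \lesssim\ \int\omega|f_\Delta|.$$

*Proof.* Write $\|u\|_{(i)}=\max_{a\le i}\sup\delta^a|\nabla^au|/\omega$. Taylor expansion on each $\mathcal B_j$, together with $\rho\ge1/4$ off these balls, gives
$$\Big|\int u\,d\Delta\Big|\le C\|u\|_{(2)}\|\Delta\|_\omega.\tag{S5}$$

Let $\chi_j$ be translates of a smooth $[0,1]$-valued bump at scale $\delta$, equal to one on $\mathcal B_j$ and supported in $\mathcal B(t_j,\delta/2)$. Let $\tilde\omega$ be $\omega$ convolved with a fixed smooth compactly supported density. With $e_j=b_j/|b_j|$ (zero if $b_j=0$), put
$$u=\sum_j\chi_j\,\omega(t_j)\Big(\operatorname{sgn}a_j+\frac{e_j\cdot(\theta-t_j)}\delta\Big)+C_0\,\tilde\omega\Big(1-\sum_j\chi_j+\sum_j\chi_j\frac{|\theta-t_j|^2}{\delta^2}\Big).$$
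The last bracket equals $\rho^2$ on the balls and is at least $1/16$ off them. Since $\nu\ge0$, a large constant $C_0$ gives $\int u\,d\Delta\ge\|\Delta\|_\omega$. Also $\|u\|_{(3)}\le C$.

Fix a Schwartz probability density $\psi$ whose Fourier transform is supported in the unit ball. For $\Omega\ge1$, let $\kappa$ be the probability density proportional to $\psi(\Omega\theta)e^{-|\theta|^2/4}$. Then $\int|\theta|e^{|\theta|}\kappa\le C/\Omega$, so $\|u-u*\kappa\|_{(2)}\le C/(\Omega\delta)$. Take $\Omega=C_1/\delta$ with $C_1$ large. By (S5),
$$\int u*\kappa\,d\Delta\ge\|\Delta\|_\omega/2 .$$

Completing the square gives
$$\phi*\big(e^{2\mathrm i v\cdot x-|x|^2/2}\big)(\theta)=2^{-d/2}e^{-|v|^2}e^{\mathrm iv\cdot\theta-|\theta|^2/4}.$$
By Fourier inversion of $\psi$, we get $\kappa=\phi*g$ with $|g(x)|\le C\Omega^de^{\Omega^2}e^{-|x|^2/2}$. Since $e^{\Omega^2}=L^{C_1^2}$, it follows that $|u*g|\lesssim\omega$. Finally, $\int u*\kappa\,d\Delta=\int(u*g)f_\Delta$. ∎

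**Lemma 2.** Let $|\nu|\le2n^2$.

(i) For any $x$, with $H=H_{\mathcal B(x,R)}(\nu)$, we have $\int_{\mathcal B(x,1)}\rho^2d\nu\lesssim H+\sqrt{m(H+1)}$. If $x=t_j$, the same bound holds for $M_j$.

(ii) $f_\Delta\ge-T$, where $T(x)=\sum_jM_j(1+|x-t_j|)\phi_j(x)$.

(iii) Suppose each $\mathcal B_j$ lies in $\Lambda$ or in $\Lambda^c$, and put $\nu''=\nu|_{\Lambda^c}+\nu_0|_\Lambda$. Then $H_Q(\nu'')\lesssim1+H_{Q^{(2R)}}(\nu)$ for every cube $Q$.

*Proof.* For (i), apply Lemma 1 with $\omega=e^{-|\cdot-x|}$. Cauchy–Schwarz gives $\int_W|f_\Delta|\le H_W+2(H_W\int_Wf_0)^{1/2}$, and we take $W=\mathcal B(x,R)$.

For (ii), the inequality $e^v\ge1+v$ gives
$$\phi(x-\theta)\ge\phi_j(x)\{1+(\theta-t_j)\cdot(x-t_j)-|\theta-t_j|^2/2\}.$$
Integrate this over $\mathcal B_j$, and note that $\Delta\ge0$ off the balls.

For (iii), the same argument bounds both $f_{\Delta|_\Lambda}$ and $f_{\Delta|_{\Lambda^c}}$ below by $-T$. Hence $|f_{\nu''}-f_0|\le|f_\Delta|+T$.

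Put $\Psi(v)=\min(|v|,v^2/f_0)$. For $f\ge0$, the quantity $(\sqrt f-\sqrt{f_0})^2$ is within absolute constants of $\Psi(f-f_0)$. Also, $\Psi$ of a sum of $J$ terms is at most $J^2$ times the sum of their $\Psi$ values.

Only the $\lesssim1$ terms of $T$ with $t_j\in Q^{(R)}$ matter on $Q$. Since $f_0\ge m_j\phi_j$, each has $\int\Psi\le C\min(M_j,M_j^2/m_j)$. By (i), this is $\lesssim1+H_{\mathcal B(t_j,R)}(\nu)$. ∎

## S3 Likelihood Bounds

Put $q=\alpha+2\beta+9$. For a union $W$ of cubes, let $\ell_W$ be $\ell$ with its sum and integral restricted to $W$. Let $\#W$ be one plus the number of its cubes that meet $D$.

**Lemma 3.** The following hold on an event $\mathcal D$ whose probability tends to one.

(i) All $y_i$ lie in $D$, and each $\mathcal B(t_j,1)$ contains $\gtrsim m$ of them.

(ii) Let $g$ be any signed sum of at most four functions $\log\max(f_\nu,n^{-q})$ with $|\nu|\le2n^2$. For every cube $Q$,
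$$\Big|\sum_{y_i\in Q}g(y_i)-\int_{Q\cap D}gf_0\Big|\lesssim\Big(\int_{Q\cap D}g^2f_0\Big)^{1/2}+\sup_{Q\cap D}|g|+n^{-2}.$$

(iii) For all $W$ and all $|\nu|\le2n^2$,
$$\ell_W(\nu)\le-H_W(\nu)/2+L^C\#W.$$
If also $f_\nu(y_i)\ge n^{-q}$ for all $y_i\in W$, then $\ell_W(\nu)\ge-L^C(H_W(\nu)+\#W)$.

*Proof.* Part (i) follows from (S1) and Chernoff's bound.

For (ii), Fourier inversion gives $|\partial^af_\nu|\le|\nu|\sqrt{a!}$ for every multi-index $a$. So on a cube, $f_\nu$ is within $n^{-q-6}$ of a Taylor polynomial of degree $C\log n$ with coefficients at most $2n^2$. Rounding the coefficients gives a uniform $n^{-4}$-net for the functions $g$, of log-cardinality $\lesssim1$. Apply Bernstein's inequality, with a union bound over the net and the cubes meeting $D$.

For (iii), take $g=\log(\max(f_\nu,n^{-q})/f_0)$, so that $|g|\le C\log n$ on $D$. In this range,
$$(e^{g/2}-1)^2\le e^g-1-g\lesssim(e^{g/2}-1)^2,\qquad g^2\lesssim(e^{g/2}-1)^2.$$
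Truncating at $n^{-q}$ changes $\int_Qf_\nu$ and $\sqrt{H_Q}$ by at most $n^{-q/2}$, and can only increase the logarithmic terms. So (ii) gives both bounds on each $Q\cap D$.

The set $W\setminus D$ contains no data and has $f_0$-integral at most one. Its contribution to $-\ell_W$ therefore lies between $H_{W\setminus D}-2$ and $2H_{W\setminus D}+1$. ∎

From now on we work on $\mathcal D$.

## S4 Global Bounds

**Lemma 4.** There is an integer $K_1\lesssim k$, with $K_1\ge k$, such that with posterior probability tending to one,
$$K\le K_1,\qquad|\nu|\le n^2,\qquad\min_if_\nu(y_i)\ge n^{-q}.\tag{S6}$$

*Proof.* The likelihood ratio of $G$ to the truth is $e^{\ell(nG)}$. Consider the $G$ with $K=k$ and with $|\theta_j-t_j|\le n^{-2}$ and $w_j\ge(1-1/n)w_j^0$ for all $j$. These have $\ell(nG)\ge-C$, and prior mass at least $p(k)n^{-Ck}$. So the marginal likelihood ratio is at least $e^{-kL^C}$. By Lemma 3(iii), the posterior concentrates on $H_{\mathbb R^d}(nG)\lesssim k$.

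For such $G$, Lemma 1 with $\omega=1$ gives $\int\rho^2dG\lesssim m^{-1/2}$. So the set $Z=\{\rho\le m^{-1/8}\}$ has $G(Z)\ge3/4$, whereas $h(Z)\le1/8$ by (R2).

Write the weights as normalized independent Gamma$(\alpha)$ variables $g_l$. Then $G(Z)\ge3/4$ means $\sum_lg_l(1\{\theta_l\in Z\}-3/4)\ge0$. By Chernoff's bound, this has prior probability at most $e^{-cK}$ given $K$, where $c=c(\alpha)>0$. Since $\ell(nG)\le kL^C$, the posterior probability of $\{K>K_1,\ G(Z)\ge3/4\}$ is at most $e^{2kL^C-cK_1}$. This tends to zero for a suitable $K_1\lesssim k$.

We may assume $2K_1\le n$. Markov's inequality for $S$ then gives $|\nu|\le n^2$.

Finally, suppose $K\le K_1$ and $f_\nu(y_i)<n^{-q}$. Choose $t_j$ within $\sqrt{5\log n}$ of $y_i$, and add an atom in $[1,2]\times\mathcal B(t_j,\delta)$. This set has $\pi$-measure at least $n^{-\beta-1}$. The addition multiplies $e^\ell$ by at least $e^{-2}n^{q-3}$. By (S3) and (S4), the event has posterior probability at most $e^2n^{\alpha+2\beta+7-q}=e^2n^{-2}$. Sum over $i$. ∎

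## S5 The Fit Is Good Everywhere

Let $N_W$ be the number of atoms of $\nu$ in $W$, and put $\mathcal E_W=H_W(\nu)+N_W$.

**Lemma 5.** There is $\Theta\lesssim1$ such that, with posterior probability tending to one, $\mathcal E_Q\le\Theta$ for every cube $Q$.

*Proof.* Assume (S6), and suppose $\mathcal E_Q>\Theta\ge1$. For $i\ge0$ and $0\le a\le10$, let $W_a$ be the box obtained by adding $(10i+a)R$ layers of cubes around $Q$.

Let $\epsilon\in(0,1)$, to be chosen below. Since $\mathcal E_{\mathbb R^d}\le n^3$, the value $\mathcal E_{W_0}$ cannot grow by a factor $1+\epsilon$ at every step in $i$. So some $i\le\lceil6\epsilon^{-1}\log n\rceil$ satisfies
$$\mathcal E_{W_0}>\Theta,\qquad\mathcal E_{W_{10}\setminus W_0}\le\epsilon\,\mathcal E_{W_0}.\tag{S7}$$
We bound the posterior probability of (S6) and (S7) for fixed $(Q,i)$.

*Replacement.* Let $\Lambda$ be $W_5$, adjusted to contain the balls $\mathcal B_j$ with $t_j\in W_5$ and to miss the others. Let $J$ be the number of centres in $W_8$.

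Put $\nu'=\nu|_{\Lambda^c}+\sigma$, where $\sigma$ has one atom within $1/n$ of each centre $t_j\in W_8$, with mass in $m_j1\{t_j\in\Lambda\}+[1,2]$. These configurations $\sigma$ have $d\sigma$-measure at least $n^{-CJ}$.

Outside $W_7$, the removed atoms contribute negligibly and $f_\nu(y_i)\ge n^{-q}$. Hence
$$\ell_{W_7^c}(\nu')\ge\ell_{W_7^c}(\nu)-2J-1.$$

Inside $W_7$, the new atoms ensure $f_{\nu'}(y_i)\ge n^{-3}$. With $\nu''$ as in Lemma 2(iii), we have $\|f_{\nu'}-f_{\nu''}\|_1\le3J$, and $H_{W_3}(\nu'')$ is negligible. Applying Lemma 2(iii) to the cubes of $W_7\setminus W_3$ gives
$$H_{W_7}(\nu')\lesssim H_{W_{10}\setminus W_0}(\nu)+\operatorname{vol}(W_{10}).$$
Lemma 3(iii) and (S7) now yield
$$\ell(\nu')-\ell(\nu)\ge\tfrac12H_{W_7}(\nu)-L^{C_2}\{\epsilon\,\mathcal E_{W_0}+\operatorname{vol}(W_{10})\},$$
where $C_2$ does not depend on $\epsilon$ or $\Theta$. Take $\epsilon=L^{-C_2}/8$. Then $\operatorname{vol}(W_{10})\lesssim1$ and $J\lesssim1$.

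We have $\tfrac12H_{W_7}+N_\Lambda\ge\tfrac14H_{W_7}+\tfrac14\mathcal E_{W_0}$. We also have $\nu(\Lambda)\le2\int_{W_7}f_\nu\le4H_{W_7}+L^Cm$. Therefore, for every allowed $\sigma$,
$$\ell(\nu)\le\ell(\nu')+N_\Lambda-\nu(\Lambda)/m-\Theta/8+L^C.\tag{S8}$$

*Integration.* The number $K'$ of atoms of $\nu'$ lies in $[1,2K_1]$. It is positive even when $J=0$, because the data then lie outside $W_7$ and (S6) requires an atom near them. Put $\bar\zeta=\max_{j\le2K_1}\zeta_j$. By (S4),
$$c_K\le n^{CJ}\,\bar\zeta^{\,N_\Lambda}c_{K'}.$$

Insert this and (S8) into (S2), average over $\sigma$, and integrate over $\nu|_{\Lambda^c}$ using (S3). The posterior probability in question is at most
$$e^{L^C-\Theta/8}\int(e\bar\zeta)^{N_\Lambda}e^{-\nu(\Lambda)/m}\,d(\nu|_\Lambda)=e^{L^C-\Theta/8}\,e^{x},\qquad x=e\bar\zeta m^\alpha h(\Lambda).$$
By (S4), (R2) and (R3), $x\lesssim k\,h(\Lambda)\lesssim1$.

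There are $\lesssim k$ pairs $(Q,i)$ with $J>0$. If $J=0$, then $\mathcal E_{W_0}>\Theta$ forces $N_\Lambda\ge1$, so $e^x$ can be replaced by $e^x-1\le xe^x$. Also $\sum_{Q,i}h(\Lambda)\lesssim1$.

The sum over all $(Q,i)$ is therefore at most $n\exp(L^{C_3}-\Theta/8)$, where $C_3\ge1$ does not depend on $\Theta$. Take $\Theta=16L^{C_3}$. ∎

Let $\mathcal G$ be the set of configurations with $K\le K_1$, $|\nu|\le n^2$ and $\mathcal E_Q\le\Theta$ for all $Q$. This set does not depend on the data, and $\Pi(\mathcal G)\to1$. By Lemma 2, on $\mathcal G$,
$$M_j\lesssim\sqrt m,\qquad\int_{\mathcal B(x,1)}\rho^2d\nu\lesssim\sqrt m\ \text{ for all }x,\qquad f_0/2\le f_\nu\lesssim m\ \text{ on }D.\tag{S9}$$

Call the heaviest atom in $\mathcal B_j$ its *main* atom. It has mass $\gtrsim m$, because $\mathcal B_j$ holds $\lesssim1$ atoms. Call any other atom *extra* if it is within $2R$ of some centre, and *remote* otherwise. Let $N$ be the number of extra atoms.

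## S6 Counting from Above

Call a configuration $\sigma$ *admissible* if it is the set of extra atoms of some $\nu\in\mathcal G$. By (S9), its atoms lie in a set $\mathcal S$ on which $s\le2Lm$, $s\rho(\theta)^2\le L^C\sqrt m$, and $\theta$ is within $2R$ of a centre. By (R2),
$$\pi(\mathcal S)\lesssim\frac kV\int_0^{2Lm}s^{\alpha-1}\min\{1,(\sqrt m/s)^{d/2}\}\,ds\lesssim\frac kV\,m^{\alpha-\lambda}.\tag{S10}$$

Describe a main atom by $(s,v)$, meaning mass $s$ at $t_j+v/s$. It contributes $\Phi_j(s,v)=s\,\phi(\cdot-t_j-v/s)$ to the density. The gradient $\nabla\Phi_j$ in $(s,v)$ depends only on the displacement $v/s$. At zero displacement it equals
$$\tau_j(x)=(1,\,x-t_j)\,\phi_j(x).$$
For $|v/s|\le1/R$ and $|x-t_j|\le R$, both $\nabla\Phi_j$ and its derivative in the displacement are $O^*(\phi_j)$.

For $\eta\in(\mathbb R^{1+d})^k$, let $\nu_{\eta,\sigma}$ consist of $\sigma$ and the main atoms
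$$(s,v)=\Big(m_j-\sigma(\mathcal B_j),\ -\int_{\mathcal B_j}(\theta-t_j)\,d\sigma\Big)+\eta_j.$$
Thus $\eta_j=(a_j,b_j)$. Write $F_{\eta,\sigma}$ for its density, so that $F_{0,\emptyset}=f_0$.

Let $\sigma$ be admissible and $\|\eta\|_\infty\lesssim\sqrt m$. Then every main atom has $s\gtrsim m$. By Cauchy–Schwarz and (S9), its displacement is $\lesssim m^{-1/4}$. The displacement is $\lesssim m^{-1/2}$ if $\sigma(\mathcal B_j)=0$. Hence $M_j\lesssim\sqrt m$, and Lemma 2(ii) gives $F_{\eta,\sigma}\ge f_0/2$ on $D$.

**Lemma 6.** The matrix $\mathcal I$ with blocks $\mathcal I_{jl}=\int_D\tau_j\tau_l^\top/f_0$ is invertible. The norm of $\mathcal I^{-1}$ on $\ell^1$ and on $\ell^\infty$ is $\lesssim m$.

*Proof.* For a vector $\xi$, put $T_\xi=\sum_j\xi_j\cdot\tau_j$. Apply Lemma 1 to $\nu_{u\xi,\emptyset}$, divide by $u$, and let $u\downarrow0$. This gives $|\xi_j|\lesssim\int e^{-|x-t_j|}|T_\xi|$. By Cauchy–Schwarz and summation over $j$, $\|\xi\|_2^2\lesssim\int T_\xi^2$.

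By (S1), $D^c$ contributes at most $Ckn^{-2}\|\xi\|_2^2$ to this integral. Since $f_0\lesssim m$, we get $\xi^\top\mathcal I\xi\gtrsim\|\xi\|_2^2/m$.

All blocks are $O^*(1/m)$, and those with $|t_j-t_l|>2R$ are negligible. Delete the latter to obtain $\mathcal I_0$. For a suitable $c\gtrsim m$, the matrix $X=\mathrm{Id}-c\,\mathcal I_0$ has spectral norm at most $1-L^{-C}$, and $c\lesssim m$.

A row of $X^i$ has $\lesssim(i+1)^d$ nonzero entries, so its $\ell^1$ norm is $\lesssim(i+1)^{d/2}(1-L^{-C})^i$. Summing $\mathcal I_0^{-1}=c\sum_iX^i$ and using symmetry proves the claim for $\mathcal I_0$. Restoring the negligible blocks preserves it. ∎

The next lemma separates the extra atoms from the $k(d+1)$ regular parameters. Its error depends on the number of extra atoms and not on $k$.

**Lemma 7.** For each admissible $\sigma$ with $N\ge1$ atoms there is a non-random $\xi=\xi(\sigma)$, with $\|\xi\|_\infty\lesssim\sqrt m$ and $\|\xi\|_1\lesssim N\sqrt m$, such that for all $\|\eta\|_\infty\lesssim\sqrt m$,
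$$\ell(\nu_{\eta+\xi,\sigma})\le\ell(\nu_{\eta,\emptyset})+\ell(\nu_{\xi,\sigma})+N.$$

*Proof. Choice of $\xi$.* In $\nu_{0,\sigma}$, every ball has the true mass and barycentre. By Taylor expansion and (S9), $F_{0,\sigma}-f_0$ has $L^1$ norm $\lesssim N\sqrt m$. Its $L^1$ norm on any ball of radius $R$ is $\lesssim\sqrt m$.

On $D$ we have $\sum_j|\tau_j|/f_0\lesssim1/m$. So the vector with blocks
$$o_j=\int_D\tau_j(F_{0,\sigma}-f_0)/f_0$$
satisfies $\|o\|_\infty\lesssim m^{-1/2}$ and $\|o\|_1\lesssim Nm^{-1/2}$. Put $\xi=-\mathcal I^{-1}o$. Lemma 6 gives the stated bounds on $\xi$.

*Local estimates.* Define $A,B,E$ by
$$f_0A=F_{\eta,\emptyset}-f_0,\qquad f_0B=F_{\xi,\sigma}-f_0,\qquad f_0E=F_{\eta+\xi,\sigma}-F_{\eta,\emptyset}-F_{\xi,\sigma}+f_0.$$
Put $\bar B=B/(1+B)$, which lies in $[-1,1]$ on $D$. The total masses cancel, so $\int f_0E=0$. Consequently
$$\ell(\nu_{\eta+\xi,\sigma})-\ell(\nu_{\eta,\emptyset})-\ell(\nu_{\xi,\sigma})=\sum_ig(y_i),\qquad g=\log\Big(1+\frac{E(1-\bar B)-A\bar B}{1+A}\Big).$$

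For a cube $Q$ meeting $D$, put
$$\iota_Q=n^{-2}+\#\{\text{atoms of }\sigma\text{ in }Q^{(R+1)}\}+m^{-1/2}\sum_{t_j\in Q^{(R)}}|\xi_j|.$$
Then $\iota_Q\lesssim1$ and $\sum_Q\iota_Q\lesssim N$. With $A_1=\sum_j\eta_j\cdot\tau_j/f_0$, we claim that on $Q\cap D$,
$$\begin{gathered}|A_1|\lesssim m^{-1/2},\qquad|A-A_1|\lesssim m^{-1},\qquad|E|\lesssim m^{-3/4}\iota_Q,\\ |\bar B|\lesssim\iota_Q,\qquad\int_{Q\cap D}f_0B\bar B\lesssim\iota_Q^2.\end{gathered}\tag{S11}$$

The first two bounds follow from the properties of $\nabla\Phi_j$.

For the third, the $j$th term of $f_0E$ is $\eta_j$ times an averaged difference of two values of $\nabla\Phi_j$. The two displacements differ by $\lesssim m^{-1/4}$ if $\sigma(\mathcal B_j)>0$, and by $\lesssim|\xi_j|/m$ otherwise. Now use $|\eta_j|\lesssim\sqrt m$ and $\phi_j\lesssim f_0/m$.

For the last two, suppose first that $Q^{(R+1)}$ contains no atom of $\sigma$. Then $|B|\lesssim m^{-1/2}\iota_Q$, and both follow. Otherwise $\iota_Q\ge1$. On $D$, the density $F_{\xi,\sigma}$ is within $O^*(m^{-1/2})f_0$ of the density of a member of $\mathcal G$. Therefore
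$$\int_{Q\cap D}f_0B\bar B\le6H_{Q\cap D}(\nu_{\xi,\sigma})\lesssim1.$$
This proves (S11).

*Summation.* Since $\bar B^2\le2B\bar B$, (S11) gives
$$\int_{Q\cap D}f_0|\bar B|\lesssim\sqrt m\,\iota_Q,\qquad\sup_{Q\cap D}|g|\lesssim m^{-1/2}\iota_Q,\qquad\int_{Q\cap D}g^2f_0\lesssim m^{-1/2}\iota_Q^2.$$
Expand the logarithm and use $\bar B=B-B\bar B$. This gives
$$g-(E-A_1B)=O\big(g^2+|E\bar B|+|EA|+A^2|\bar B|+|A-A_1||\bar B|+|A_1|B\bar B\big).$$
Each term on the right has $f_0$-integral $\lesssim m^{-1/4}\iota_Q$ over $Q\cap D$. Apply Lemma 3(ii) and sum over $Q$ to obtain
$$\sum_ig(y_i)=\int_Df_0E-\int_Df_0A_1B+O^*(m^{-1/4}N).$$

The first integral equals $-\int_{D^c}f_0E$, which is $O^*(k\sqrt m\,n^{-2})$ by (S1).

For the second, write $f_0B=(F_{0,\sigma}-f_0+T_\xi)+\text{remainder}$. By the choice of $\xi$, the bracket integrates to zero against $A_1$ over $D$. The remainder has $L^1$ norm $\lesssim m^{-1/4}\|\xi\|_1\lesssim m^{1/4}N$, and $|A_1|\lesssim m^{-1/2}$.

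So $\sum_ig(y_i)=O^*(m^{-1/4}N)$, which is at most $N$. ∎

We can now count. Each $\nu\in\mathcal G$ with $N\ge1$ extra atoms has the form $\nu_{\eta+\xi(\sigma),\sigma}+\nu^\infty$, where $\nu^\infty$ is its remote part and $\|\eta\|_\infty\lesssim\sqrt m$. Compare it with $\nu_{\eta,\emptyset}+\nu^\infty$ in (S2), one factor at a time.

- **Likelihood.** Remote atoms change the density on $D$ negligibly. By Lemma 7, the ratio is at most $\exp\{\ell(\nu_{\xi,\sigma})+N+1\}$.
- **The factor $c_K$.** By (S4), the ratio is at most $(L^Crm^{-\alpha})^N$.
- **Density of the main atoms.** In the coordinates $(s,v)$, the measure $\pi$ has density $s^{\alpha-1-d}h(t_j+v/s)/\Gamma(\alpha)$. The ratio is $\lesssim1$ for each of the at most $N$ balls containing an extra atom. It is at most $\exp(L^C|\xi_j|/m)$ for every other ball. The product is at most $L^{CN}$.

For fixed $\sigma$, the shift by $\xi$ is a translation. The integral over $(\eta,\nu^\infty)$ of the weight of $\nu_{\eta,\emptyset}+\nu^\infty$ is at most the normalizing constant of (S2). Hence
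$$\Pi(\mathcal G,\ N\text{ extra atoms})\le(L^Crm^{-\alpha})^N\int e^{\ell(\nu_{\xi(\sigma),\sigma})}\,d\sigma,$$
where the integral is over admissible $\sigma$ with $N$ atoms. That set is a projection of a Borel set, so it is measurable for the completion of $d\sigma$.

For any non-random $\nu$, we have $\mathbb E\,e^{\ell(\nu)}=(|\nu|/n)^ne^{n-|\nu|}\le1$. By (S10), there is $\mu_+=L^C\mu$ such that
$$\mathbb E\big[1_{\mathcal D}\,\Pi(\mathcal G,\ N\text{ extra atoms})\big]\le\mu_+^N/N!\,.$$
For $N>L\mu_+$, the right side is at most $(e/L)^N$. Summing shows that, with posterior probability tending to one in probability,
$$N\le L\mu_+\lesssim\mu.\tag{S12}$$
Since $\mu\le Lkm^{-\lambda}$, this implies $N\le k/2$.

## S7 Counting from Below

Let $Y$ be the number of balls $\mathcal B_j$ that contain exactly two atoms, both of mass at least $m^{1/4}$. With $\varepsilon=L^{-C_4}$ to be fixed below, put
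$$(s_*,v_*)=\begin{cases}(\varepsilon\sqrt m,\ 1/R)&\text{if }\alpha\le d/2,\\ (m/(10L),\ \varepsilon m^{-1/4})&\text{if }\alpha>d/2.\end{cases}$$
In both cases $s_*v_*^2\le\varepsilon\sqrt m$.

Let $\nu\in\mathcal G$ have $N\le k/2$. At least $k/2$ balls contain a single atom $(s,\theta)$. By (S9), such an atom has $s\ge m/(2L)$ and $|\theta-t_j|\lesssim m^{-1/2}$. For $s'\in[s_*,2s_*]$ and $|v|\le v_*$, replace it by the two atoms
$$\Big(s-s',\ \theta-\frac{s'v}{s-s'}\Big)\quad\text{and}\quad(s',\ \theta+v).$$
This preserves mass and barycentre, and raises $Y$ by one. The map is one-to-one for a given ball, and its Jacobian is at least one.

Let $f$ and $f'$ be the old and new densities. Taylor expansion gives $|f'-f|\lesssim\varepsilon\sqrt m\,\phi_j$ on $\mathcal B(t_j,R)$, and the difference is negligible elsewhere. So $g=\log(f'/f)$ is $O^*(\varepsilon m^{-1/2})$ on $D$. By Lemma 3(ii),
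$$\sum_ig(y_i)=\int_D(f'-f)+\int_D\frac{f'-f}f\,(f_0-f)+O^*(\varepsilon)+o(1).$$
The first integral is $o(1)$ by (S1). The second is $O^*(\varepsilon)$, because $\int_{\mathcal B(t_j,R)}|f-f_0|\lesssim\sqrt m$ on $\mathcal G$. These exponents do not depend on $C_4$. We can therefore fix $C_4$ so that the split lowers $\ell$ by at most one.

Integrate over $(s',v)$ and sum over the available balls. By (R2) and (S4), the total weight of the new configurations, relative to that of $\nu$, is
$$\gtrsim rm^{-\alpha}\cdot\frac kV\cdot s_*^\alpha v_*^d\ \gtrsim\ \mu.$$
A configuration with $Y=i+1$ arises from at most $i+1$ splits. So there is $\mu_-=L^{-C}\mu$ such that, for all $i\ge0$,
$$\mu_-\,\Pi(\mathcal G,\ N\le k/2,\ Y=i)\le(i+1)\,\Pi(Y=i+1).$$
Summing over $i+1\le\mu_-/L$ gives
$$\Pi(\mathcal G,\ N\le k/2,\ Y\le\mu_-/L-1)\le1/L.\tag{S13}$$

## S8 Proof of Theorem 1

Let $\nu\in\mathcal G$, and consider an atom in $\mathcal B_j$ of mass $s\ge m^{1/4}$. By (S9), each observation in $\mathcal B(t_j,1)$ chooses it with probability $\gtrsim s/m$. There are $\gtrsim m$ such observations, so the atom is empty with negligible probability.

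The probability that any observation chooses a remote atom is also negligible. Hence, with posterior probability tending to one,
$$k+Y\le K^+\le k+N.$$
Part (a) follows from (S12) and (S13).

For (b), remove a remote atom of mass $s$ from $\nu\in\mathcal G$. This raises $\ell$ by at least $s-1$. Since $\int e^{-s}d\pi=1$, (S3) and (S4) show that the posterior mean number of remote atoms on $\mathcal G$ is $\lesssim rm^{-\alpha}$. Markov's inequality and (S12) give $K-k\lesssim\mu+rm^{-\alpha}$. This is $\lesssim km^{-\lambda}$, and hence at most $k$.

For (c), (S9) gives $|a_j|+|b_j|\lesssim\sqrt m$. At most $K_1$ atoms lie off the balls, each of mass $\lesssim\sqrt m$. So $|\nu|=n\{1+O^*(m^{-1/2})\}$, and (c) follows from $G=\nu/|\nu|$. ∎

## S9 Proofs of Proposition 1 and the Corollaries

*Proposition 1.* Let $J=\lfloor(\log L)/4\rfloor$. On a coordinate axis, put mass $\binom{2J}i2^{1-2J}$ at $i\delta/2$ for $0\le i\le2J$. The odd and the even indices give two $\delta$-separated probability measures, with $J$ and $J+1$ atoms.

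The difference of their Gaussian mixtures is $2^{1-2J}$ times a finite difference of $\phi$ of order $2J$ and step $\delta/2$. Its $L^1$ norm is at most
$$2^{1-2J}(\delta/2)^{2J}\sqrt{(2J)!}\le2(\delta^2J/8)^J\le2\cdot32^{-J}.$$

Give each of these measures total weight $1/k$. Add to both the same $k-J$ equally weighted centres, separated from each other and from the rest. Both mixtures satisfy (R1), because $4^J\le L$ and $k\ge4J$. The laws of the samples are within $(n/k)\,32^{-J}\le32L^{-1/3}$ in total variation. ∎

*Corollary 1.* If $K-1$ is Poisson with mean $U$, then $r_j=U(j+1)/j$ and (R3) holds. Also $\mu+rm^{-\alpha}\le4Um^{-\lambda}$. For $C'$ large, the upper bounds in (a) and (b) are below one. ∎

*Corollary 2.* Here $r=kn^{o(1)}$, so $\mu=n^{\gamma-\lambda(1-\gamma)+o(1)}$ and $rm^{-\alpha}\le\mu\,n^{o(1)}$. The exponent of $\mu$ changes sign at $\gamma=\lambda/(1+\lambda)=\gamma^*$. Apply (a) and (b). ∎
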